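\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{claim}[lem]{Claim}

\begin{document}
\title{Monochromatic subgraphs with two vertices of equal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ has the Ramsey repeated degree property if every red-blue coloring of a sufficiently large complete graph contains a monochromatic copy of $H$ in which two vertices have the same red degree. Albertson established this property for the triangle, and Chen, Erd\H{o}s, Rousseau and Schelp established it for bipartite graphs and odd cycles. Albertson and Berman showed that it fails for complete graphs on at least four vertices. We prove that it holds for every graph with an independent vertex cut, and for every $4$-colorable graph with a bipartite vertex cut. In particular, it holds for all triangle-free graphs and all $3$-colorable graphs with at least two vertices. We also show that complete graphs are not the only exceptions: the property fails for $K_{3,3,3,3,3}$ and for almost all graphs.
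\end{abstract}

\section{Introduction}\label{Intro}
Among any six people, three are mutual acquaintances or mutual strangers. In any group of at least two people, two have the same number of acquaintances. Albertson \cite{Al} discovered that these two facts can be combined: for $n\ge 6$, every red-blue coloring of the edges of $K_n$ contains a monochromatic triangle with two vertices of equal degree. Here the \emph{degree} of a vertex is the number of red edges of $K_n$ incident with it. Counting blue edges instead would give the same equal-degree pairs.

We say that a graph $H$ has the \emph{Ramsey repeated degree property} if, for all sufficiently large $n$, every red-blue coloring of $K_n$ contains a monochromatic copy of $H$ with two vertices of equal degree. The following problem has been studied since the early 1990s \cite{AB,CERS,CS}; see \cite[Section 1.1]{CT} for a short survey.

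\begin{prob}\label{P1}
Which graphs have the Ramsey repeated degree property?
\end{prob}

Albertson and Berman \cite{AB} colored $K_n$ so that there is no red $K_4$ and no blue edge joins two vertices of equal degree. Hence $K_m$ does not have the property when $m\ge 4$. Chen, Erd\H{o}s, Rousseau and Schelp \cite{CERS} proved that complete bipartite graphs, and hence all bipartite graphs with at least two vertices, have the property, as do odd cycles. They also studied monochromatic subgraphs whose degrees are close rather than equal, and Chen and Schelp \cite{CS} continued that study for bipartite graphs. As far as we know, these results left open two basic cases of Problem~\ref{P1}.

\begin{prob}\label{P2}
Does every $3$-colorable graph, and every triangle-free graph, with at least two vertices have the Ramsey repeated degree property?
\end{prob}

\begin{prob}\label{P3}
Does every non-complete graph have the Ramsey repeated degree property?
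\end{prob}

In this paper we answer both questions. A \emph{vertex cut} of $H$ is a set $X\subseteq V(H)$, possibly empty, such that $H-X$ is disconnected. We call it \emph{bipartite} if $H[X]$ is bipartite.

\begin{thm}\label{main}
A graph $H$ has the Ramsey repeated degree property in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $H$ has an independent vertex cut.
\item $H$ is $4$-colorable and has a bipartite vertex cut.
\end{enumerate}
\end{thm}

In a non-complete triangle-free graph, the neighborhood of a non-dominating vertex is an independent vertex cut. A non-complete $3$-colorable graph has a proper $3$-coloring in which some color is used twice, and the other two color classes then form a bipartite vertex cut. As $K_2$ and $K_3$ are covered by Albertson's theorem, the answer to Problem~\ref{P2} is positive.

\begin{cor}\label{cor}
Every triangle-free graph and every $3$-colorable graph with at least two vertices has the Ramsey repeated degree property.
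\end{cor}

By Brooks' theorem, $K_4$ is therefore the only connected graph with at least two vertices and maximum degree at most three that does not have the property. Theorem~\ref{main}(b) also covers every wheel other than $K_4$. Our second theorem gives a negative answer to Problem~\ref{P3}.

\begin{thm}\label{neg}
For every positive integer $n$ divisible by $72$, there is a red-blue coloring of $K_n$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item No monochromatic copy of $K_{3,3,3,3,3}$ contains two vertices of equal degree.
\item No two vertices of equal degree have a red $K_5$ in their common red neighborhood, or a blue $K_5$ in their common blue neighborhood.
\end{enumerate}
\end{thm}

By (b), the property fails for every graph in which any two vertices have a $K_5$ in their common neighborhood. This includes $K_m$ minus an edge for $m\ge 8$, and almost all graphs.

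We do not obtain a complete answer to Problem~\ref{P1}. Corollary~\ref{cor} and Theorem~\ref{neg} show that the largest $k$ for which all non-complete $k$-colorable graphs have the property is $3$ or $4$. We cannot decide between these two values. The undecided graphs are the non-complete $4$-colorable graphs with no bipartite vertex cut, such as $K_{m,m,m,m}$ for $m\ge2$.

The Tur\'an-type counterpart of Problem~\ref{P1} for paths, which goes back to Erd\H{o}s and Hajnal, was recently studied by Chen and Ma \cite{CM} and by Chen, Liu and Zeng \cite{CLZ}. We use a technique from these papers: a forbidden equal-degree configuration forces certain neighborhoods to have pairwise distinct degrees, and this is played against a degree sum. Lemma~\ref{few} rests on an inequality of Erd\H{o}s--Gallai type \cite{EG}, a tool already applied to repeated degrees in \cite{CERS}.

\medskip
\noindent\textbf{Notation}. A \emph{coloring} is a red-blue coloring of the edges of a complete graph. We write $R(v)$ and $B(v)$ for the red and blue neighborhoods of $v$, and $e_R(X)$ and $e_B(X)$ for the numbers of red and blue edges inside $X$. A \emph{class} is the set of all vertices of a given degree. A class with one vertex is a \emph{singleton}.

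Fix an integer $m\ge 2$. We use the following graphs, each with two non-adjacent \emph{roots}. Here $\vee$ denotes the join.
\begin{itemize}
\item $F_0$ is $K_{4m}$ minus an edge, rooted at the ends of that edge.
\item $F_1=(K_m\cup K_m)\vee \overline{K_m}$, with one root in each copy of $K_m$.
\item $F_2=(K_m\cup K_m)\vee K_{m,m}$, with one root in each copy of $K_m$.
\item $F_3$ is $K_{m,m,m,m}$ minus an edge, rooted at the ends of that edge.
\end{itemize}
A copy of $F_i$ in a coloring is \emph{balanced} if it is monochromatic and its roots have equal degree. A balanced $F_0$ contains balanced copies of $F_1$, $F_2$ and $F_3$. Let $K$ be the Ramsey number of $K_{4m}$. In a coloring with no balanced $F_0$, every class has fewer than $K$ vertices.

\section{Preliminary lemmas}
We begin with two known results.

\begin{thm}[Erd\H{o}s \cite{Er}]\label{box}
Let $\varepsilon>0$, let $t$ be a positive integer, and let $n$ be sufficiently large. If $A_1,A_2,A_3$ are sets of size at most $n$, then every subset of $A_1\times A_2\times A_3$ with at least $\varepsilon n^3$ elements contains a product $A_1'\times A_2'\times A_3'$ with $|A_1'|=|A_2'|=|A_3'|=t$.
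\end{thm}

\begin{thm}[Loeb \cite{Lo}, Keisler \cite{Ke}; see also \cite{ES}]\label{loeb}
Let $V$ be the ultraproduct of nonempty finite sets $V_n$ along a nonprincipal ultrafilter $\omega$. There are complete probability measures $\mu_k$ on $V^k$, for $k\ge1$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The ultraproduct of sets $A_n\subseteq V_n^k$ is measurable and has measure $\lim_\omega |A_n|/|V_n|^k$.
\item The measure $\mu_k$ is invariant under permutations of the coordinates, and $\mu_{k+l}$ extends $\mu_k\times\mu_l$.
\item Fubini's theorem holds: if $f$ is bounded and $\mu_{k+l}$-measurable, then $f(x,\cdot)$ is measurable for almost every $x$, and $\int f\,d\mu_{k+l}=\int\!\!\int f(x,y)\,d\mu_l(y)\,d\mu_k(x)$.
\end{enumerate}
\end{thm}

The next lemma describes how equal-degree pairs are joined to one another.

\begin{lem}\label{pairs}
There is an integer $t=t(m)\ge m$ with the following property. In a coloring with no balanced $F_0$, any $t$ disjoint pairs of equal-degree vertices include $2m$ pairs $\{u_i,v_i\}$ such that $\{u_1,\dots,u_{2m}\}$ and $\{v_1,\dots,v_{2m}\}$ are cliques of the same color, and all edges $u_iv_j$ with $i\ne j$ have the other color.
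\end{lem}

\begin{proof}
By Ramsey's theorem with $16$ colors, if $t$ is large we can find pairs $\{u_i,v_i\}$, $-4m\le i\le 4m$, and colors $a,b,c,c'$ such that, for all $i<j$, the edges $u_iu_j$, $v_iv_j$, $u_iv_j$, $v_iu_j$ have colors $a,b,c,c'$, respectively. Consider the four monochromatic cliques
\[
\{u_i:i<0\},\qquad \{u_i:i>0\},\qquad \{v_i:i>0\},\qquad \{v_i:i<0\}.
\]
If $c=a$, $c'=a$, $c=b$ or $c'=b$, then the first, second, third or fourth of them, respectively, is joined in its own color to both $u_0$ and $v_0$. This gives a balanced $F_0$. Hence $c,c'\notin\{a,b\}$, which means that $a=b\ne c=c'$.
\end{proof}

\begin{lem}\label{few}
There is $\delta=\delta(m)>0$ such that, for sufficiently large $n$, every coloring of $K_n$ with no balanced $F_0$ has at most $(1-\delta)n$ classes.
\end{lem}

\begin{proof}
Put $\varepsilon=1/(20K)$ and $\delta=\varepsilon^2/(8m)$. Suppose that there are $N=n-r$ classes, where $r\le\delta n$. Choose one vertex from each class, and list these vertices as $w_1,\dots,w_N$ in decreasing order of degree. For $a\le N/2$, let $X_a=\{w_1,\dots,w_a\}$ and $Y_a=\{w_{N-a+1},\dots,w_N\}$. Since $d(w_i)-d(w_{N-a+i})\ge N-a$, we have
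\begin{equation}\label{eg}
\begin{aligned}
a(N-a)&\le\sum_{x\in X_a}d(x)-\sum_{y\in Y_a}d(y)\\
&=2e_R(X_a)-2e_R(Y_a)+\sum_{w\notin X_a\cup Y_a}\bigl(|R(w)\cap X_a|-|R(w)\cap Y_a|\bigr).
\end{aligned}
\end{equation}
The last sum is at most $a(n-2a)$, and $2e_R(X_a)=a(a-1)-2e_B(X_a)$. It follows that
\[
2e_B(X_a)+2e_R(Y_a)\le a(r-1)\le\delta n^2/2.
\]

Set $X^*=X_{\lfloor N/2\rfloor}$ and $Y^*=Y_{\lfloor N/2\rfloor}$. By Tur\'an's theorem, a set of $s$ vertices with no red $K_{4m}$ spans at least $s^2/(8m)-s/2$ blue edges. So every subset of $X^*$ with at least $\varepsilon n$ vertices contains a red $K_{4m}$, and the same holds for $Y^*$ in blue. As there is no balanced $F_0$, any two vertices $u,v$ of equal degree satisfy
\begin{equation}\label{small}
|R(u)\cap R(v)\cap X^*|<\varepsilon n\qquad\text{and}\qquad |B(u)\cap B(v)\cap Y^*|<\varepsilon n.
\end{equation}

Now take $a=\lfloor n/10\rfloor$. Every vertex of $X_a$ has degree at least $N-a$. Two vertices of such a degree have at least $|X^*|-2(r+a)>\varepsilon n$ common red neighbors in $X^*$. By \eqref{small}, the vertices of $X_a$ therefore form singleton classes. By symmetry, so do those of $Y_a$.

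Let $C$ be one of the other $N-2a$ classes, and let $k=|C|$. Using \eqref{small} and the inequality $j\le 1+\binom j2$, we obtain
\[
\sum_{w\in C}|R(w)\cap X_a|\le a+\binom k2\varepsilon n
\qquad\text{and}\qquad
\sum_{w\in C}|B(w)\cap Y_a|\le a+\binom k2\varepsilon n.
\]
Since $|R(w)\cap Y_a|=a-|B(w)\cap Y_a|$, the contribution of $C$ to the last sum in \eqref{eg} is at most
\[
2a-ka+k(k-1)\varepsilon n=a-(k-1)(a-k\varepsilon n)\le a.
\]
Thus \eqref{eg} gives $a(N-a)\le a(a-1)+a(N-2a)=a(N-a-1)$, a contradiction.
\end{proof}

\section{Proof of main results}
We derive Theorem~\ref{main} from the following statement.

\begin{thm}\label{rooted}
For every $m\ge2$ and all sufficiently large $n$, every coloring of $K_n$ contains
\begin{enumerate}[label=(\alph*)]
\item a balanced $F_1$, and
\item a balanced $F_2$ or a balanced $F_3$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{rooted}]
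Let $m=|V(H)|$, and let $X$ be the given vertex cut. Split $V(H)\setminus X$ into nonempty sets $W_1,W_2$ with no edges between them. If $X$ is independent, then $F_1$ contains a copy of $H$ through both roots. This proves (a).

If $X$ is bipartite, then $F_2$ contains a copy of $H$ through both roots. Suppose also that $H$ has a proper $4$-coloring. We may assume that some vertex of $W_1$ and some vertex of $W_2$ receive different colors. Indeed, otherwise $W_1\cup W_2$ is independent, and we can use two colors on $X$, a third on $W_1$ and a fourth on $W_2$. These two vertices are non-adjacent, so $F_3$ contains a copy of $H$ in which they are the roots. This proves (b).
\end{proof}

Suppose that one part of Theorem~\ref{rooted} fails. Fix, for infinitely many $n$, a coloring of $K_n$ that violates this part. None of these colorings contains a balanced $F_0$. In Sections~\ref{s1}--\ref{s4} we show that such a sequence cannot exist.

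\subsection{The limit coloring}\label{s1}
Let $V$ be the ultraproduct of the vertex sets along a nonprincipal ultrafilter $\omega$, with the measures of Theorem~\ref{loeb}, and write $\mu=\mu_1$. The colorings induce a coloring of the pairs of $V$. The classes induce a partition of $V$ into sets of fewer than $K$ vertices, which we again call classes.

Choosing one representative from each class of each finite coloring, we regard the set of classes as a measurable subset of $V$. Let $\nu$ be the restriction of $\mu$ to this subset. For every measurable $A\subseteq V$,
\[
\mu(A)=\int|A\cap C|\,d\nu(C),
\]
and the same formula applies to any coordinate of $V^k$. In particular, a statement that holds for almost every vertex holds for all vertices of almost every class. We identify a set of classes with its union. Its $\nu$-measure counts classes, and its $\mu$-measure counts vertices.

Let $N$ be the total mass of $\nu$. Then $N\ge 1/K$, and Lemma~\ref{few} gives
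\[
r:=1-N=\int(|C|-1)\,d\nu(C)>0.
\]
So the non-singleton classes have positive measure.

From now on, $d(z):=\mu(R(z))$. This is the limit of the degree of $z$ divided by $n$, and it is constant on classes. In the finite colorings, at most $K(2\varepsilon n+1)$ vertices have degree within $\varepsilon n$ of $n/2$. Hence
\begin{equation}\label{atom}
\mu\{z:d(z)=1/2\}=0.
\end{equation}
For distinct vertices $u,v$, we have
\begin{equation}\label{sum}
d(u)+d(v)=1+\mu(R(u)\cap R(v))-\mu(B(u)\cap B(v)).
\end{equation}

In a finite coloring, count the classes whose degree exceeds that of $z$, and divide by $n$. The limit of this quantity is the \emph{rank} $h(z)\in[0,N]$ of $z$ and of its class. Put $U_t=\{z:h(z)<t\}$, so that $\nu(U_t)=t$ for $0\le t\le N$. Distinct classes have distinct integer degrees, and therefore
\begin{equation}\label{gap}
d(z)-d(z')\ge h(z')-h(z)\qquad\text{whenever } h(z)<h(z').
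\end{equation}
Let $d_0$ be the limit of the median of the distinct degrees divided by $n$. For the same reason,
\begin{equation}\label{med}
\begin{aligned}
d(z)&\ge d_0+N/2-h(z)&&\text{if }h(z)<N/2,\\
d(z)&\le d_0+N/2-h(z)&&\text{if }h(z)>N/2.
\end{aligned}
\end{equation}

Finally, define
\[
\rho(z)=\nu\{C:|R(z)\cap C|\ge2\}\qquad\text{and}\qquad \beta(z)=\nu\{C:|B(z)\cap C|\ge2\}.
\]
Then
\begin{equation}\label{rho}
d(z)\le N+K\rho(z)\qquad\text{and}\qquad 1-d(z)\le N+K\beta(z).
\end{equation}
Exchanging the two colors replaces $d,d_0,h,\rho,\beta$ by $1-d,\,1-d_0,\,N-h,\,\beta,\,\rho$, respectively.

\begin{lem}\label{clique}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item For $\varepsilon>0$, every red clique in $\{z:\rho(z)\ge\varepsilon\}$ has at most $4mK^2/\varepsilon$ vertices. The same holds for blue cliques and $\beta$.
\item Almost every vertex $z$ satisfies $\rho(z)=0$ or $\beta(z)=0$.
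\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z_1,\dots,z_M$ be a red clique. Two vertices of the same class have fewer than $4m$ common red neighbors in this clique, since otherwise the finite colorings would contain a balanced $F_0$. So, for each class $C$, fewer than $4mK^2$ indices $i$ satisfy $|R(z_i)\cap C|\ge2$. Integrating over $C$ gives $\sum_i\rho(z_i)\le 4mK^2$.

(b) By (a) and Ramsey's theorem, the set $\{z:\rho(z)\ge\varepsilon,\ \beta(z)\ge\varepsilon\}$ is finite for every $\varepsilon>0$. Hence it is null.
\end{proof}

\begin{lem}\label{trans}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If the finite colorings contain no balanced $F_1$, then $|R(z)\cap B(z')\cap C|\le1$ for almost every triple $(z,z',C)$.
\item If they contain no balanced $F_2$ and no balanced $F_3$, then $|R(z)\cap R(z')\cap C|\le1$ for almost every triple $(z,z',C)$ with $zz'$ red. The same holds in blue.
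\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the conclusion of (a), or the red conclusion of (b), fails. Then there is $\varepsilon>0$ such that infinitely many of the finite colorings have at least $\varepsilon n^3$ violating triples. Number the vertices within each class. For at least $\varepsilon n^3/K^2$ of these triples, the intersection in question contains the vertices in the same two positions of $C$.

Apply Theorem~\ref{box} to these triples, and then apply Lemma~\ref{pairs}. We obtain sets $Z,Z'$ of size $m$ and pairs $\{u_i,v_i\}$, $1\le i\le 2m$, as in Lemma~\ref{pairs}. In case (a), all $u_i$ and $v_i$ are joined in red to $Z$ and in blue to $Z'$. In case (b), they are joined in red to $Z\cup Z'$, and all edges between $Z$ and $Z'$ are red.

In case (a), the cliques $\{u_1,\dots,u_m\}$ and $\{v_1,\dots,v_m\}$ form a balanced $F_1$ with $Z$ if they are red, and with $Z'$ if they are blue. In case (b), if these cliques are red, then they form a balanced $F_2$ with $Z\cup Z'$. If they are blue, then $Z$, $Z'$, $\{u_1,\dots,u_m\}$ and $\{v_1,v_{m+1},\dots,v_{2m-1}\}$ are the parts of a red $F_3$ with roots $u_1,v_1$. Each outcome contradicts the hypothesis.
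\end{proof}

\subsection{Independent vertex cuts}\label{s2}

\begin{proof}[Proof of Theorem~\ref{rooted}(a)]
Assume that the finite colorings contain no balanced $F_1$. Let $P$ and $P'$ be the sets of classes with $d>1/2$ and $d<1/2$, respectively. By \eqref{atom}, almost every class lies in $P\cup P'$. After exchanging the colors if necessary, we may assume that the non-singleton classes in $P$ have $\nu$-measure $\sigma>0$. Since $d$ decreases as the rank increases, $U_\sigma\subseteq P$.

By Lemma~\ref{trans}(a) and Fubini's theorem, for almost every class $C$ and all distinct $u,v\in C$, one of the sets $R(u)\cap R(v)$ and $B(u)\cap B(v)$ is null. By \eqref{sum}, the second is null if $C\in P$, and the first is null if $C\in P'$. So, for almost every $(z,C)$,
\[
|B(z)\cap C|\le1\ \text{ if }C\in P,\qquad\quad |R(z)\cap C|\le1\ \text{ if }C\in P'.
\]
Consequently, for almost every $(z,z',C)$,
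\[
|R(z)\cap C|-|R(z')\cap C|\le
\begin{cases}
1-|B(z)\cap C|&\text{if }C\in P,\\
1&\text{if }C\in P'.
\end{cases}
\]
Integrating over $C$ gives $d(z)-d(z')\le N-\mu(B(z)\cap P)$ for almost every $(z,z')$. We compare this with \eqref{gap} and let $h(z')$ tend to $N$. This yields
\begin{equation}\label{blueP}
\mu(B(z)\cap P)\le h(z)\qquad\text{for almost every }z.
\end{equation}
In particular, $\rho(z)\ge\sigma/2$ for almost every $z\in U_{\sigma/2}$.

Fix an integer $M>8mK^2/\sigma$, and put $y_i=\sigma/(2M^{2i})$ for $1\le i\le M$. Choose $z_i\in U_{y_i}$ independently and uniformly with respect to $\mu$. For $i<j$, \eqref{blueP} shows that $z_iz_j$ is blue with probability at most $y_j/y_i\le M^{-2}$. So, with probability at least $1/2$, the vertices $z_1,\dots,z_M$ form a red clique on which $\rho\ge\sigma/2$. This contradicts Lemma~\ref{clique}(a).
\end{proof}

\subsection{Vertices of small rank}\label{s3}
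In this section and the next, we assume that the finite colorings contain no balanced $F_2$ and no balanced $F_3$. Call a measurable set $W\subseteq V$ \emph{almost blue} if the red pairs in $W^2$ form a null set, and define \emph{almost red} similarly.

\begin{lem}\label{basic}
The following statements hold, also with the colors exchanged.
\begin{enumerate}[label=(\alph*)]
\item If $W$ is almost blue, then $|W\cap C|\le1$ for almost every class $C$.
\item For almost every class $C$ and all distinct $u,v\in C$, the set $R(u)\cap R(v)$ is almost blue.
\item Almost every class has at most three vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that the set $\mathcal D$ of classes meeting $W$ at least twice has positive measure. Then $\mu(W)>0$. For almost every $(z,z',C)\in W\times W\times\mathcal D$, the edge $zz'$ is blue and $W\cap C\subseteq B(z)\cap B(z')$. This contradicts Lemma~\ref{trans}(b).

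(b) This follows from Lemma~\ref{trans}(b) by Fubini's theorem.

(c) Suppose that the classes with at least four vertices have positive measure. If $\rho(z)=\rho(z')=0$, then $z$ and $z'$ have at least two common blue neighbors in almost every such class. By Lemma~\ref{trans}(b), the set $\{\rho=0\}$ is almost red. Similarly, $\{\beta=0\}$ is almost blue. By (a) and Lemma~\ref{clique}(b), almost every class then has at most two vertices, a contradiction.
\end{proof}

The next lemma is the main step. It shows that red edges between vertices of small rank have strong consequences.

\begin{lem}\label{key}
Suppose that $d_0\ge1/2$, that $0<t\le N/2$, and that $U_t$ is not almost blue. Then
\begin{enumerate}[label=(\alph*)]
\item $d_0=1/2$;
\item if $t\le r/2$, then almost every singleton class has rank less than $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma=d_0-1/2$. Restrict $\mu_2$ to the red pairs, and push this measure forward under the map $(z,z')\mapsto(h(z),h(z'))$. Let $\Sigma\subseteq[0,N]^2$ be the support of the resulting measure. The set $\Sigma$ is compact and symmetric, and it meets $[0,t)^2$. So we can choose $(a,b)\in\Sigma$ with $a\le b<t$ such that
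\[
\Sigma\cap\bigl([0,a]\times[0,b]\bigr)=\{(a,b)\}.
\]
By compactness, for every $\xi>0$ there is $y=y(\xi)\in(0,\xi)$ with $b+y<t$ such that $\Sigma$ is disjoint from both
\begin{equation}\label{rect}
[0,a+y]\times[0,b-\xi]\qquad\text{and}\qquad[0,a-\xi]\times[0,b+y].
\end{equation}
Since $(a,b)\in\Sigma$, the red pairs in $U_{a+y}\times U_{b+y}$ have positive measure.

For a red pair $(z,z')$ and a class $C$, let
\[
f_{zz'}(C)=|C|+1-|R(z)\cap C|-|R(z')\cap C|.
\]
By Lemma~\ref{trans}(b), for almost every red pair the integer $f_{zz'}(C)$ is nonnegative for almost every $C$.

\begin{claim}\label{cl1}
For almost every red pair $(z,z')\in U_{a+y}\times U_{b+y}$, where $y=y(\xi)$, we have
\[
\int_{h(C)\ge b}f_{zz'}(C)\,d\nu(C)\le4\xi-2\gamma.
\]
\end{claim}

\begin{proof}
By \eqref{med},
\[
\int f_{zz'}\,d\nu=1+N-d(z)-d(z')\le a+b+2y-2\gamma.
\]
By \eqref{rect}, the sets $R(z)\cap U_{b-\xi}$ and $R(z')\cap U_{a-\xi}$ are null for almost every such pair. So $f_{zz'}\ge1$ almost everywhere on $U_{b-\xi}$, and $f_{zz'}\ge2$ almost everywhere on its subset $U_{a-\xi}$. The integral over $U_b$ is therefore at least $a+b-2\xi$. Subtracting and using $y<\xi$ proves the claim.
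\end{proof}

Claim~\ref{cl1} gives $2\gamma\le4\xi$ for every $\xi>0$. This proves (a).

Now let $t\le r/2$. Suppose that the singleton classes of rank at least $b$ have measure $\sigma>0$. We derive a contradiction, which proves (b). Call a class $C$ \emph{exact} for $(z,z')$ if
\[
C\subseteq R(z)\cup R(z')\qquad\text{and}\qquad|R(z)\cap R(z')\cap C|=1.
\]
By Lemma~\ref{trans}(b), up to a null set these are the classes with $f_{zz'}(C)=0$.

Put $t'=(b+t)/2$ and $\varepsilon=(r/2-t')/K>0$. Every $x\in U_{t'}$ has $d(x)\ge N+r/2-t'$ by \eqref{med}. Hence $\rho\ge\varepsilon$ on $U_{t'}$ by \eqref{rho}. Fix an integer $M>4mK^2/\varepsilon$ and a number $0<\xi_1<\min\{\sigma/8,\,t'-b\}$. Define recursively
\[
y_i=y(\xi_i)\qquad\text{and}\qquad\xi_{i+1}=y_i/(8M^2).
\]
By Claim~\ref{cl1}, Lemma~\ref{trans}(b) and Fubini's theorem, there is a vertex $z\in U_{a+y_{M+1}}$ with the following properties.
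\begin{enumerate}[label=(\roman*)]
\item The set $R(z)\cap U_{b+y_{M+1}}$ has positive measure.
\item For each $i\le M+1$ and almost every $z'\in R(z)\cap U_{b+y_i}$, the classes of rank at least $b$ that are not exact for $(z,z')$ have $\nu$-measure at most $4\xi_i$.
\item For almost every $(w,C)$ with $w\in R(z)$, we have $|R(z)\cap R(w)\cap C|\le1$.
\end{enumerate}

\begin{claim}\label{cl2}
Almost every class in $U_{b+y_1}$ contains at most one red neighbor of $z$.
\end{claim}

\begin{proof}
Suppose not. By (ii) and (iii), we can find a class $C$ in $U_{b+y_1}$ and distinct $u,v\in R(z)\cap C$ such that the bound in (ii) holds with $i=1$ for both $u$ and $v$, and the bound in (iii) holds for $C$ and almost every $w\in R(z)$. The singleton classes $\{w\}$ that are exact for both $(z,u)$ and $(z,v)$ have measure at least $\sigma-8\xi_1>0$. Each such $w$ is joined in red to $z$, $u$ and $v$. This contradicts the choice of $C$.
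\end{proof}

For $1\le i\le M$, let $S_i=\{x\in R(z):b\le h(x)<b+y_i\}$. An exact class contains a red neighbor of $z$. So (i) and (ii) give
\[
\mu(S_i)\ge y_i-4\xi_{M+1}\ge y_i/2.
\]
Choose $z_i\in S_i$ independently and uniformly with respect to $\mu$, and let $i<j$. By Claim~\ref{cl2}, the vertex $z_i$ is almost surely the only red neighbor of $z$ in its class. If that class is exact for $(z,z_j)$, then $z_iz_j$ must be red. By (ii) and Claim~\ref{cl2}, the edge $z_iz_j$ therefore fails to be red with probability at most
\[
\frac{4\xi_j}{y_i/2}\le\frac1{M^2}.
\]
So, with probability at least $1/2$, the vertices $z_1,\dots,z_M$ form a red clique in $U_{t'}$. This contradicts Lemma~\ref{clique}(a).
\end{proof}

\subsection{Bipartite vertex cuts}\label{s4}

\begin{lem}\label{half}
We have $d_0=1/2$.
\end{lem}

\begin{proof}
Otherwise we may assume, by symmetry, that $\gamma:=d_0-1/2>0$. By Lemma~\ref{key}(a), the set $U_{N/2}$ is almost blue. By Lemma~\ref{basic}(a), almost all of its classes are singletons. Lemma~\ref{basic}(c) then gives $r\le 2\cdot N/2=N$.

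Since $U_{N/2}$ is almost blue, almost every $z\in U_{N/2}$ has $d(z)\le1-N/2$. On the other hand, by \eqref{med}, every $z$ of rank less than $\min\{\gamma,N/2\}$ has
\[
d(z)>(1+N)/2=1-r/2\ge1-N/2.
\]
These vertices have positive measure, so this is a contradiction.
\end{proof}

Hence Lemma~\ref{key} applies to both colors.

\begin{lem}\label{single}
The singleton classes have positive measure.
\end{lem}

\begin{proof}
Suppose not. Then $N\le1/2$. If $h(z)>N/2$, then \eqref{med} gives $1-d(z)>1/2\ge N$, and so $\beta(z)>0$ by \eqref{rho}. By Lemma~\ref{clique}(b), $\rho(z)=0$ for almost every such $z$.

Thus, for almost every class $C$ and all distinct $u,v\in C$, almost all vertices of $R(u)\cap R(v)$ have rank at most $N/2$. By Lemma~\ref{basic}(a) and (b), this set meets almost every class at most once. Its measure is therefore at most $N/2$. However, if $h(C)<N/4$, then \eqref{sum} and \eqref{med} give
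\[
\mu(R(u)\cap R(v))\ge2d(u)-1\ge N-2h(C)>N/2.
\]
The non-singleton classes of rank less than $N/4$ have positive measure, so this is a contradiction.
\end{proof}

Set $\kappa=\min\{r,N\}/2$, and define
\[
T=\{z:h(z)<\kappa\},\qquad L=\{z:h(z)>N-\kappa\},\qquad W=V\setminus(T\cup L).
\]

\begin{lem}\label{ends}
The set $T$ is almost blue, and the set $L$ is almost red.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $T$. If $T$ is not almost blue, then almost every singleton class lies in $T$, by Lemma~\ref{key}(b). So almost every class in $L$ has at least two vertices. By Lemma~\ref{basic}(a), $L$ is not almost red. Lemma~\ref{key}(b), with the colors exchanged, now shows that almost every singleton class lies in $L$. As $T\cap L=\emptyset$, this contradicts Lemma~\ref{single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rooted}(b)]
By Lemmas~\ref{ends} and~\ref{basic}(a), almost every class in $T\cup L$ is a singleton. Since $r>0$, we cannot have $\kappa=N/2$. Hence
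\[
\kappa=r/2,\qquad N=1-2\kappa,\qquad\mu(T)=\mu(L)=\kappa,\qquad\mu(W)=1-2\kappa.
\]
By \eqref{med},
\[
\int_Td\,d\mu+\int_L(1-d)\,d\mu\ \ge\ 2\int_0^\kappa\Bigl(\frac{1+N}2-x\Bigr)dx=\kappa^2+2\kappa(1-2\kappa).
\]
We now count the left-hand side by pairs. By Lemma~\ref{ends}, pairs inside $T$ or inside $L$ contribute nothing. Each pair in $T\times L$ is counted exactly once, so these pairs contribute $\kappa^2$. The remaining contribution comes from the red pairs in $T\times W$ and the blue pairs in $L\times W$, and it is at most $2\kappa(1-2\kappa)$. So equality holds. In other words, almost all pairs in $T\times W$ are red, and almost all pairs in $L\times W$ are blue.

Almost every non-singleton class $C$ lies in $W$. For almost every such $C$ and distinct $u,v\in C$, the set $R(u)\cap R(v)$ contains almost all of $T$ and almost none of $L$. It is almost blue by Lemma~\ref{basic}(b), so it also contains almost none of $W$. Hence its measure is $\kappa$. By symmetry, $\mu(B(u)\cap B(v))=\kappa$.

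Now \eqref{sum} gives $d(u)=d(v)=1/2$. By \eqref{atom}, the non-singleton classes form a null set. This contradicts $r>0$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{neg}]
Let $n=72p$ and $q=6p$. Throughout the proof, $i,j\in\{0,1,\dots,q-1\}$ and $c\in\{1,2,3\}$. The $12q$ vertices are
\[
x_i^c,\qquad y_i^c,\qquad s_j^k\ \ (k=1,2),\qquad t_j^k\ \ (k=1,2,3,4).
\]
Let $Q_c=\{x_i^c,y_i^c:0\le i<q\}$, $S_k=\{s_j^k:0\le j<q\}$ and $T_k=\{t_j^k:0\le j<q\}$. Let $Q$, $S$ and $T$ be the respective unions. We call the sets $\{x_i^1,x_i^2,x_i^3\}$ and $\{y_i^1,y_i^2,y_i^3\}$ \emph{triples}. Color the edges as follows.
\begin{enumerate}[label=(\arabic*)]
\item Inside $Q$, an edge is red if and only if it lies in some $Q_c$ or in a triple.
\item Inside $S$, an edge is red if and only if it lies in $S_1$ or in $S_2$.
\item Inside $T$, the red edges form the complete tripartite graph with parts $T_1$, $T_2$ and $T_3\cup T_4$.
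\item Between $Q$ and $S$, the red edges are the edges $x_i^cs_j^k$ with $j\ge i$ and $j\equiv c+k\pmod3$.
\item Between $Q$ and $T$, the blue edges are
\begin{itemize}
\item $x_i^ct_j^4$ with $j<i$ and $j\equiv c\pmod3$,
\item $y_i^ct_j^4$ with $j\equiv c\pmod3$, and
\item $y_i^ct_j^c$ with $j<i$.
\end{itemize}
\item All edges between $S_1$ and $T_1$ are red. All edges between $S_1$ and $T_2$, and between $S_2$ and $T_3\cup T_4$, are blue. Each remaining edge $s_i^kt_j^l$ is red if and only if $i\not\equiv j\pmod6$.
\end{enumerate}

We first compute the degrees. The vertex $x_i^c$ has $12p+1$ red neighbors in $Q$. It has $4p-|\{j<i:j\not\equiv c\}|$ red neighbors in $S$ and $24p-|\{j<i:j\equiv c\}|$ red neighbors in $T$, where the congruences are modulo $3$. So its degree is $40p+1-i$. For the other vertices, the numbers of red neighbors are as follows.
\[
\begin{array}{c|ccc|c}
\text{vertex}&\text{in }Q&\text{in }S&\text{in }T&\text{degree}\\ \hline
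s_j^2&j+1&6p-1&10p&16p+j\\
s_j^1&j+1&6p-1&16p&22p+j\\
y_i^c&12p+1&0&22p-i&34p+1-i\\
t_j^4&24p+1+j&5p&12p&41p+1+j\\
t_j^3&30p+1+j&5p&12p&47p+1+j\\
t_j^2&30p+1+j&5p&18p&53p+1+j\\
t_j^1&30p+1+j&11p&18p&59p+1+j
\end{array}
\]
Thus the vertices of $S$ have distinct degrees in $[16p,28p-1]$, and those of $T$ have distinct degrees in $[41p+1,65p]$. The degree is constant on each triple, and different triples have different degrees in $[28p+2,40p+1]$. So two vertices have equal degree if and only if they lie in the same triple.

Let $\{u,v,w\}$ be a triple, with $w\in Q_c$. A vertex of $Q\cup S$ outside this triple has at most one red neighbor in it. A vertex of $T$ has at most one blue neighbor in it. A vertex of $Q$ that is blue to both $u$ and $v$ lies in $Q_c$. Therefore
\begin{equation}\label{nb}
R(u)\cap R(v)\subseteq T\cup\{w\}\qquad\text{and}\qquad B(u)\cap B(v)\subseteq Q_c\cup S_1\cup S_2.
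\end{equation}
The set $T$ contains no red $K_4$. The set $Q_c\cup S_1\cup S_2$ is a union of three red cliques, so it contains no blue $K_4$. This proves (b).

To prove (a), suppose that a monochromatic $K_{3,3,3,3,3}$ contains $u$ and $v$. If $u$ and $v$ lie in the same part, choose a vertex other than $w$ from each of the other four parts. By \eqref{nb}, we obtain a red $K_4$ in $T$ or a blue $K_4$ in $Q_c\cup S_1\cup S_2$, which is impossible.

So $u$ and $v$ lie in different parts $A$ and $A'$. As $uv$ is red, the copy is red. By \eqref{nb}, the other three parts contain a red triangle $\Delta\subseteq T$, and $\Delta$ meets each of $T_1$, $T_2$ and $T_3\cup T_4$. By (3) and (6), no vertex of $S\cup T$ is joined in red to all of $\Delta$. Hence $A\cup A'\subseteq Q$.

By symmetry, we may assume that $w\notin A$. Let $u\in Q_a$ and $v\in Q_b$. The two vertices of $A\setminus\{u\}$ are red neighbors of $v$ outside its triple, so they lie in $Q_b$. Choose $v'\in A'\setminus\{v,w\}$. It is a red neighbor of $u$ outside its triple, so it lies in $Q_a$. Thus $v'$ has two red neighbors in $Q_b$. But by (1), a vertex of $Q_a$ has exactly one red neighbor in $Q_b$. This contradiction proves (a).
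\end{proof}

\end{document}
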